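\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\head}[1]{\vskip 3mm\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\Large \bf Universal Map with Memory and Dry Friction
from Fractional Differential Equation with Short Pulses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A delta-function kick is an idealization of a short pulse of force.
We find the short-pulse limit of Caputo equations of any noninteger order
$\alpha>0$ with a force that may depend on all phase variables,
almost periodically on the highest one.
The limit is a universal map with power-law memory whose nonlinearity
is determined by a fractional equation with dry friction.
In general this nonlinearity differs from the force just before the kick,
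and it can depend on the shape of the pulse.
For periodic forces we obtain the optimal rate of convergence.
For an arbitrary Lipschitz force that depends only on the coordinate,
Tarasov's map is the limit for all initial data if and only if
$\alpha>1$ or the force is constant.
\end{abstract}

\section{Introduction}

A system driven by short periodic pulses is usually studied through a
discrete map, which is obtained by replacing each pulse with a delta
function \cite{Chirikov}.
Tarasov and Zaslavsky \cite{TZ} applied this procedure to equations with
fractional derivatives \cite{SKM,KST} and found maps with power-law memory.
In Ref.~\cite{T1} (see also \cite{T2}), Tarasov derived the universal map with
memory from the kicked Caputo equation of arbitrary order $\alpha>0$
with a force $G[x]$.
His proof applies the Kilbas--Marzan theorem (\cite{KST}, Theorem 3.24),
which concerns right-hand sides in a weighted space of continuous functions,
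to a sum of delta functions.
At noninteger order, however, the highest phase variable is unbounded right
after a kick. If the force depends on this variable, its product with the
delta function is not defined. For $\alpha<1$ the variable in question is
$x$ itself.
Edelman \cite{E1} avoided this difficulty by putting a small delay
into the force. The resulting maps have been studied extensively
\cite{E2,EH}, and the construction has been extended to general memory
kernels \cite{T3}.
In the derivations known to us, the kick is a delta function from the start
and the force is evaluated before the kick.
This leaves open which map describes the equation with actual pulses.

In this paper, we answer this question at every noninteger order,
for forces that are almost periodic in the highest phase variable.
Theorem 1 shows that the solutions converge to a map with the weights of
Ref.~\cite{T1} and a new nonlinearity, which is computed from a fractional
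equation with dry friction. The theorem of Ref.~\cite{T1} for noninteger
$\alpha>1$ corresponds to the special case in which the force does not
depend on the highest variable.
Theorem 2 gives an error bound in this case and shows that for $\alpha<1$
the map of Ref.~\cite{T1} is the short-pulse limit only if the force is
constant. Theorem 3 gives the leading term of the error for rectangular
pulses, and we use it to show that the rate in Theorem 1 is optimal.

It is known that a rapidly oscillating force can produce pinning and dry
friction in equations of integer order \cite{ACJ,Menon,Mielke}.
The closest result known to us is due to Feldman and Huang \cite{FH},
who obtained pinning and rate-independent boundary motion for the heat
equation with a Neumann condition that oscillates in the unknown.
On a half-line the boundary heat flux is a time derivative of order $1/2$,
so our friction law at this order is a one-dimensional counterpart of theirs.
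Here we need all orders, a time-dependent amplitude and an error estimate,
and we give independent proofs. We use the extremum principle for fractional
derivatives (see, for example, \cite{Luchko}) and, in Theorem 3,
the idea of a perturbed test function \cite{Evans}.

Section 2 introduces the pulses and recalls the case of integer order.
Section 3 treats the fractional equation with dry friction.
The map with memory is derived in Section 4, and the exact order of the error
is found in Section 5. Section 6 summarizes the results.

\section{Short pulses and map without memory}

A {\it pulse shape} is a Lipschitz function $\varphi:[0,1]\to[0,\infty)$ with
$\int_0^1\varphi\,ds=1$. We set $\varphi=0$ outside $[0,1]$, so jumps at the
two ends are allowed. The shape $\varphi=1$ is called rectangular.
For a period $T>0$ and a width $0<\eps\le\min(1,T/2)$, we put
\be \label{train}
\Pi_\eps(t)=\frac{T}{\eps}\sum_{k=1}^\infty
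\varphi\Bigl(\frac{t-kT}{\eps}\Bigr).
\ee
As $\eps\to0$, this function tends to $\sum_{k\ge1}\delta(t/T-k)$ in the sense
of distributions.

The phase variables are $x^{(j)}=d^jx/dt^j$, $j=0,\dots,m-1$. We write
\[
X=(x^{(0)},\dots,x^{(m-2)}),\qquad p=x^{(m-1)} .
\]
If $m=1$, then $X$ is absent and $p=x$.
Throughout the paper, $G[X,p]$ is a real Lipschitz function on $\mathbb{R}^m$
and $K\ne0$. The force during the $n$th pulse and its impulse are
\be \label{qn}
q_n(s)=\varphi(s)\,G[X(nT+\eps s),p(nT+\eps s)],\qquad
Q_n=\int_0^1q_n(s)\,ds ,
\ee
where $0\le s\le1$. Both depend on $\eps$.

For the equation of integer order
\be \label{int}
\frac{d^mx}{dt^m}+K\,G[X(t),p(t)]\,\Pi_\eps(t)=0
\ee
the limit $\eps\to0$ is classical \cite{Kurzweil,Sussmann}.
During the $n$th pulse we have $dX/ds=O(\eps)$ and $dp/ds=-KT\varphi(s)G[X,p]$.
In the limit, $X$ keeps its value $X_n$, and the substitution
$\sigma=\int_0^s\varphi$ removes the pulse shape.
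The kick therefore acts on $p$ as the time-one map of
\be \label{flow}
dp/d\sigma=-KT\,G[X_n,p].
\ee
For $m=2$ and $G=G[x]$, this gives the universal map
\[
p_{n+1}=p_n-KT\,G[x_n],\qquad x_{n+1}=x_n+Tp_{n+1}.
\]
At integer order, the limiting impulse is thus determined by $X_n$ and $p_n$.
We shall see that at noninteger order it is determined by $X_n$ and $\varphi$.

\section{Fractional equation with dry friction}

Let $0<\beta<1$. The Riemann--Liouville integral of order $\nu>0$ is
\[
I^\nu q(s)=\frac1{\Gamma(\nu)}\int_0^s(s-\sigma)^{\nu-1}q(\sigma)\,d\sigma .
\]
We use the derivative of order $\beta$ in the Marchaud form
\be \label{March}
\D u(s)=c_\beta\lim_{\delta\to0+}\int_\delta^\infty
\frac{u(s)-u(s-r)}{r^{1+\beta}}\,dr,\qquad
c_\beta=\frac{\beta}{\Gamma(1-\beta)} .
\ee
A function given only for $s\ge0$ is continued to $s<0$ by the constant $u(0)$.
If $u$ is absolutely continuous, and Lipschitz near $s$, then integration by
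parts shows that $\D u(s)$ is the Caputo derivative $I^{1-\beta}u'(s)$.
If $u=I^\beta q$ with $q$ bounded and measurable, then
\be \label{inv}
\D u(s)=q(s-0),\qquad \int_0^sq(\sigma)\,d\sigma=I^{1-\beta}u(s),
\ee
where the first equality holds at every $s>0$ at which the left limit exists.
Indeed, put $q=0$ on the negative axis. The expression (\ref{March}) before the
limit equals $\int_0^\infty k(v)\,q(s-\delta v)\,dv$, where
\[
k(v)=\frac{v^\beta-(v-1)_+^\beta}{\Gamma(\beta)\Gamma(1-\beta)\,v}
\]
is positive and has integral one (\cite{SKM}, Section 6.1), and dominated
convergence applies. The second equality is the identity
$I^{1-\beta}I^\beta=I^1$.

We need an approximate extremum principle. Suppose that $u(0)=0$, that
$\D u(s)$ exists, and that for some $M\ge0$ and $\delta>0$
\be \label{almost}
u(s)-u(s-r)\ge-M\min(1,r/\delta)\qquad(0<r\le s).
\ee
Splitting the integral (\ref{March}) at $r=s$, we obtain
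\be \label{max}
\D u(s)\ge\frac{u(s)\,s^{-\beta}}{\Gamma(1-\beta)}
-\frac{M\delta^{-\beta}}{\Gamma(2-\beta)} .
\ee
If $u(s)$ is the maximum of $u$ on $[0,s]$, we may take $M=0$.

\vskip 2mm
Let $a\le b$ and let $\varphi$ be a pulse shape.
The {\it friction problem} is to find an absolutely continuous function $Y$
on $[0,1]$, with $Y(0)=0$ and $|Y'(s)|\le Ls^{\beta-1}$ almost everywhere for
some $L$, whose Caputo derivative $f=I^{1-\beta}Y'$ has the following properties:
\begin{itemize}
\item[(F1)] $a\varphi\le f\le b\varphi$ on $(0,1]$;
\item[(F2)] $Y$ is nondecreasing on each subinterval of $(0,1]$ where
$f<b\varphi$, and nonincreasing on each subinterval where $f>a\varphi$.
\end{itemize}
This is the precise form of the equation with Coulomb friction
\[
\D Y\in\varphi(s)\Bigl(\frac{a+b}2-\frac{b-a}2\,{\rm Sign}\,Y'\Bigr),
\qquad {\rm Sign}\,0=[-1,1].
\]
The bound on $Y'$ implies $Y=I^\beta f$, $|f|\le L\Gamma(\beta)$ and
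\be \label{Holder}
|f(s)-f(s')|\le\frac{2L}{\Gamma(2-\beta)}
\Bigl(\frac{s-s'}{s'}\Bigr)^{1-\beta}\qquad(0<s'<s\le1).
\ee
To see (\ref{Holder}), bound $\Gamma(1-\beta)|f(s)-f(s')|$ by
\[
L\int_{s'}^s(s-\sigma)^{-\beta}\sigma^{\beta-1}d\sigma
+L\int_0^{s'}\bigl[(s'-\sigma)^{-\beta}-(s-\sigma)^{-\beta}\bigr]
\sigma^{\beta-1}d\sigma .
\]
The two integrals are equal, since
$\int_0^s(s-\sigma)^{-\beta}\sigma^{\beta-1}d\sigma$ does not depend on $s$.
The first is at most $(s')^{\beta-1}(s-s')^{1-\beta}/(1-\beta)$.

The next lemma is the main estimate. It shows that only the extreme values of
a rapidly oscillating force matter.

\head{Lemma 1.}
{\it Let $Y$ solve the friction problem. Let $0<h\le1$ and $\eta\ge0$, and let
$\Lambda_-,\Lambda_+\subset\mathbb{R}$ be closed sets, each of which meets every
closed interval of length $h$. Suppose that $U=I^\beta q$, where
$q\in C[0,1]$ satisfies $a\varphi-\eta\le q\le b\varphi+\eta$ and
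\[
q(s)\le a\varphi(s)+\eta\ \ \mbox{if}\ \ U(s)\in\Lambda_-,\qquad
q(s)\ge b\varphi(s)-\eta\ \ \mbox{if}\ \ U(s)\in\Lambda_+ .
\]
Then
\be \label{est}
\max_{[0,1]}|U-Y|\le C\,(h^{1-\beta}+\eta),
\ee
where $C$ depends only on $\beta,\varphi,a,b$ and $L$.}

\head{Proof.}
Let $R(v)$ be the largest point of $\Lambda_-$ that does not exceed $v$.
The function $R$ is nondecreasing and upper semicontinuous, and
$v-h\le R(v)\le v$. Put $u=U-Y$ and $w=B(h^{1-\beta}+\eta)$, where $B$ is a large
constant. The constants $C$ below do not depend on $B$.

Suppose that $R(U)-Y\ge w$ somewhere on $[0,1]$. By semicontinuity there is a
first such time $s_0$. Then
\be \label{first}
u(s_0)\ge w,\qquad u\le w+h\ \ \mbox{on}\ [0,s_0].
\ee
Since $u=I^\beta(q-f)$, we also have
$u(s_0)\le((b-a)\max\varphi+\eta)\,s_0^\beta/\Gamma(1+\beta)$.
Because $w\ge B(h+\eta)$, this forces $s_0^\beta\ge2h$ if $B$ is large. We define
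\[
\delta=hs_0^{1-\beta}\le s_0/2,\qquad W=[s_0-\delta,s_0],\qquad
\kappa=h^{1-\beta}s_0^{-\beta}.
\]
Then $|Y'|\le2Lh/\delta$ on $W$, and each of the numbers $\delta$,
$h\delta^{-\beta}$ and $(\delta/s_0)^{1-\beta}$ is at most $\kappa$.
We claim that there is a point $s_1\in W$ at which $u$ satisfies
(\ref{almost}) with $M=Ch$, and
\be \label{claim}
u(s_1)\ge w,\qquad q(s_1)-f(s_1)\le\eta+C\kappa .
\ee

First let $Y$ be nondecreasing on $W$. We take $s_1=s_0$.
For $s\in W$ with $s<s_0$,
\[
R(U(s))<Y(s)+w\le Y(s_0)+w\le R(U(s_0)),
\]
and hence $U(s)<R(U(s_0))\le U(s_0)$. By continuity,
$U(s_0)=R(U(s_0))\in\Lambda_-$. Therefore
$q(s_0)\le a\varphi(s_0)+\eta\le f(s_0)+\eta$. For $r\le\delta$ we have
\[
u(s_0)-u(s_0-r)\ge-\bigl(Y(s_0)-Y(s_0-r)\bigr)\ge-2Lhr/\delta,
\]
and for $\delta<r\le s_0$ the left side is at least $-h$ by (\ref{first}).
The claim holds in this case.

Now let $Y$ fail to be nondecreasing on $W$. By (F1) and (F2), $f=b\varphi$ at
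some point of $W$. By (\ref{Holder}) and the Lipschitz continuity of $\varphi$,
we have $f\ge b\varphi-C\kappa$ on all of $W$. Thus $q-f\le\eta+C\kappa$ on $W$.
Let $s_1$ maximize $u(s)+hs/\delta$ on $[0,s_0]$. By (\ref{first}),
\[
w+h\ge u(s_1)\ge w+h(s_0-s_1)/\delta ,
\]
so $s_1\in W$ and $u(s_1)\ge w$. The difference $u(s_1)-u(s_1-r)$ is at least
$-hr/\delta$ by the choice of $s_1$, and at least $-h$ by (\ref{first}).
The claim holds in this case too.

Since $\D u=q-f$ and $s_1\le s_0$, inequalities (\ref{max}) and (\ref{claim}) give
\[
\frac{w\,s_0^{-\beta}}{\Gamma(1-\beta)}\le\eta+C\kappa .
\]
Multiplying by $s_0^\beta\le1$, we get $w\le C(h^{1-\beta}+\eta)$, which is false
for large $B$. Hence $R(U)-Y<w$ everywhere, and $U-Y\le w+h$.
The lower bound follows on replacing $(U,Y,a,b,\Lambda_-,\Lambda_+)$ by
$(-U,-Y,-b,-a,-\Lambda_+,-\Lambda_-)$. $\ \ \Box$

\head{Lemma 2.}
{\it The friction problem has exactly one solution.}

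\head{Proof.}
Put $F(v)=\frac{a+b}2-\frac{b-a}2\cos2\pi v$. For $0<h\le1$, Picard iteration
gives a continuous solution of
\[
U_h=I^\beta q_h,\qquad q_h=\varphi\,F(U_h/h).
\]
Lemma 1 applies with $\eta=0$, $\Lambda_-=h\mathbb{Z}$ and
$\Lambda_+=h(\mathbb{Z}+\frac12)$. Every solution of the friction problem is
therefore the limit of $U_h$ as $h\to0$, which proves uniqueness.

The functions $q_h$ are uniformly bounded, so the $U_h$ are equicontinuous.
Let $Y$ be their uniform limit along a sequence $h\to0$.
We show that $Y$ is a solution.

For $0<\lambda<1$, the function $V(s)=U_h(\lambda s)$ satisfies
\[
V=I^\beta\bigl(\varphi F(V/h)+e\bigr),\qquad
e(s)=\bigl(\lambda^\beta\varphi(\lambda s)-\varphi(s)\bigr)F(V(s)/h).
\]
Here $|e|\le\eta=C_0(1-\lambda)$, with $C_0$ independent of $h$ and $\lambda$.
We claim that
\be \label{scal}
|V(s)-U_h(s)|\le\Gamma(1-\beta)\,\eta s^\beta+h .
\ee
Otherwise there is an integer $i\ge1$ with
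$\Gamma(1-\beta)\eta s^\beta<ih\le|V(s)-U_h(s)|$.
Let $\sigma\le s$ be the first time at which $|V-U_h|=ih$.
At this time $F(V/h)=F(U_h/h)$, and (\ref{max}) with $M=0$, applied to
$\pm(V-U_h)$, gives $\eta\ge ih\sigma^{-\beta}/\Gamma(1-\beta)>\eta$.
This contradiction proves (\ref{scal}). Letting $h\to0$, we obtain
$|Y(s)-Y(\lambda s)|\le L(1-\lambda)s^\beta$ with $L=C_0\Gamma(1-\beta)$.
So $Y$ is absolutely continuous and $|Y'|\le Ls^{\beta-1}$.

By (\ref{inv}),
$\int_0^sq_h=I^{1-\beta}U_h(s)\to I^{1-\beta}Y(s)=\int_0^sf$ for every $s$.
Since $a\varphi\le q_h\le b\varphi$ and $f$ is continuous on $(0,1]$,
we get (F1).

To prove (F2), suppose that $f>a\varphi$ on $[s_1,s_2]\subset(0,1]$ and
$Y(s_1)<Y(s_2)$. Choose $v$ strictly between these two values, and
$v_h\in h\mathbb{Z}$ with $v_h\to v$. For small $h$, let $\sigma_h\in(s_1,s_2)$ be
the first time after $s_1$ at which $U_h=v_h$. Along a subsequence,
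$\sigma_h\to\sigma$. Then $Y(\sigma)=v$, and so $\sigma>s_1$.
Fix $0<\delta<\sigma-s_1$. For small $h$ we have
$U_h(\sigma_h-r)\le U_h(\sigma_h)$ when $0<r\le\delta$. Hence
\[
a\varphi(\sigma_h)=q_h(\sigma_h)\ge c_\beta\int_\delta^\infty
\frac{U_h(\sigma_h)-U_h(\sigma_h-r)}{r^{1+\beta}}\,dr .
\]
Letting first $h\to0$ and then $\delta\to0$, we find
$a\varphi(\sigma)\ge f(\sigma)$, a contradiction.
The other half of (F2) follows in the same way from the levels
$h(\mathbb{Z}+\frac12)$. $\ \ \Box$

\vskip 3mm
We define the {\it effective impulse} by
\be \label{J}
J(a,b)=\int_0^1f(s)\,ds=I^{1-\beta}Y(1).
\ee
It also depends on $\beta$ and $\varphi$. By (F1) and uniqueness,
\[
a\le J(a,b)\le b,\qquad J(-b,-a)=-J(a,b),\qquad
J(\lambda a,\lambda b)=\lambda J(a,b)\quad(\lambda\ge0).
\]
In particular, $J(a,a)=a$.

\head{Lemma 3.}
{\it (a) If $a\le0\le b$, then $J(a,b)=0$ for every pulse shape.

(b) If $\varphi$ is nondecreasing on $[0,1]$, in particular if it is rectangular,
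then $J(a,b)$ is the point of $[a,b]$ nearest to zero.

(c) If $0<a<b$, then the set of values of $J(a,b)$ over all pulse shapes
is $[a,b)$.}

\head{Proof.}
In case (a) the solution is $Y=0$. For (b), by (a) and symmetry, we may assume
$a>0$. The function $Y=aI^\beta\varphi$ has
$Y'=a\varphi(0)s^{\beta-1}/\Gamma(\beta)+aI^\beta\varphi'\ge0$ and $f=a\varphi$.
It solves the friction problem, so $J=a$.

For (c), suppose first that $J=b$. Then $f=b\varphi$, and $Y=bI^\beta\varphi$ has a
positive maximum. Let $\sigma$ be the first point where it is attained.
By (\ref{max}), $\varphi(\sigma)>0$. Thus $f>a\varphi$ near $\sigma$, and $Y$ is
nonincreasing there, contrary to the choice of $\sigma$. Hence $a\le J<b$.

Conversely, let $0<\tau<1/2$ and $c\in[a,b]$. Put $v(s)=s(\tau-s)_+$ and
$f_0=I^{1-\beta}v$. The function $f_0$ is nonnegative and Lipschitz.
Let $\omega$ be the continuous function that equals $a$ on $[0,\tau]$,
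equals $c$ on $[2\tau,1]$, and is linear in between. Define
\[
N=\int_0^1\frac{f_0}{\omega}\,ds,\qquad \varphi=\frac{f_0}{N\omega},\qquad
Y(s)=\frac1N\int_0^sv(\sigma)\,d\sigma .
\]
Then $\varphi$ is a pulse shape and $f=\omega\varphi$. The function $Y$ is
nondecreasing, and it is constant where $f>a\varphi$. So it solves the friction
problem, and $J=N^{-1}\int_0^1f_0$.
This number is continuous in $c$ and equals $a$ for $c=a$.
For $c=b$ it tends to $b$ as $\tau\to0$, because
\[
\int_0^{2\tau}f_0\,ds\le\Bigl(\frac{2\tau}{1-\tau}\Bigr)^{1-\beta}\int_0^1f_0\,ds .
\]
All values in $[a,b)$ therefore occur. $\ \ \Box$

\section{Short pulses and universal map with memory}

Let $m-1<\alpha<m$, where $m\ge1$, and put $\beta=\alpha-m+1$.
We study the Cauchy problem
\be \label{main}
{}^C_0D^\alpha_t x(t)+K\,G[X(t),p(t)]\,\Pi_\eps(t)=0,\qquad
x^{(j)}(0)=x^{(j)}_0\quad(j=0,\dots,m-1),
\ee
where ${}^C_0D^\alpha_t$ is the Caputo derivative. As usual \cite{KST},
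a solution is a function $x\in C^{m-1}[0,\infty)$ that satisfies the Volterra
equations
\be \label{Volt}
x^{(j)}(t)=P_j(t)-K\,I^{\alpha-j}\bigl(\Pi_\eps\,G[X,p]\bigr)(t),\qquad
P_j(t)=\sum_{k=0}^{m-1-j}\frac{x_0^{(k+j)}}{k!}\,t^k .
\ee
Since $\Pi_\eps$ is bounded and $G$ is Lipschitz, Picard iteration gives a unique
global solution for each $\eps$. Almost periodicity is understood below in the
sense of Bohr. It includes periodic and constant functions.

\head{Theorem 1.}
{\it Let $G[X,p]$ be almost periodic in $p$ for every $X$, and put
\be \label{g}
g[X]=J\Bigl(\inf_pG[X,p],\ \sup_pG[X,p]\Bigr).
\ee
Then, for all initial data and every $n\ge1$, the values $x^{(j)}(nT)$ of the
solution of (\ref{main}) converge as $\eps\to0$ to the values $x_n^{(j)}$
defined by the map
\be \label{map}
x^{(j)}_{n+1}=P_j\bigl((n+1)T\bigr)
-\frac{KT^{\alpha-j}}{\Gamma(\alpha-j)}\sum_{k=1}^n(n+1-k)^{\alpha-1-j}\,g[X_k],
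\ee
where $j=0,\dots,m-1$ and $X_k=(x^{(0)}_k,\dots,x_k^{(m-2)})$.
If $G$ is periodic in $p$, then for every fixed $n$
\be \label{rate}
x^{(j)}(nT)-x_n^{(j)}=O(\eps^\gamma),\qquad
\gamma=\begin{cases}(1-\beta)^2,&m=1,\\
\min\{\beta,(1-\beta)^2\},&m\ge2.\end{cases}
\ee}

\head{Proof.}
For $t=nT+\eps s$ with $0\le s\le1$, equations (\ref{Volt}) and (\ref{qn}) give
\be \label{split}
x^{(j)}(nT+\eps s)=H_j(s)-KT\eps^{\alpha-j-1}\,I^{\alpha-j}q_n(s),
\ee
where the earlier pulses enter through
\be \label{hist}
H_j(s)=P_j(nT+\eps s)-\frac{KT}{\Gamma(\alpha-j)}\sum_{k=1}^{n-1}\int_0^1
\bigl((n-k)T+\eps(s-\sigma)\bigr)^{\alpha-j-1}q_k(\sigma)\,d\sigma .
\ee
We prove by induction on $n$ that $q_n$ is bounded uniformly for small $\eps$
and that $Q_n\to g[X_n]$. Assume this for all $k<n$, and put
\[
d_n=\eps+\sum_{k=1}^{n-1}\bigl|Q_k-g[X_k]\bigr| .
\]
The base of the power in (\ref{hist}) is at least $T/2$. Hence, uniformly in $s$,
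\be \label{Hest}
H_j(s)=x_n^{(j)}+O(d_n).
\ee
In particular, $x^{(j)}(nT)=H_j(0)=x_n^{(j)}+O(d_n)$.

An almost periodic function is bounded, so $|G[X,p]|\le C(1+|X|)$.
For $j\le m-2$ we have $\alpha-j-1\ge\beta$. Equation (\ref{split}) thus gives
$\max|q_n|\le C(1+\eps^\beta\max|q_n|)$, and $q_n$ is bounded for small $\eps$.
Using (\ref{split}) again, we obtain $X(nT+\eps s)=X_n+O(d_n+\eps^\beta)$.
Put $U=I^\beta q_n$ and $p_n=x_n^{(m-1)}$. Then (\ref{split}) with $j=m-1$,
together with (\ref{Hest}), yields
\be \label{frozen}
q_n(s)=\varphi(s)\,G\bigl[X_n,\ p_n-KT\eps^{\beta-1}U(s)\bigr]+O(d_n+\eps^\beta).
\ee
For $m=1$ the term $\eps^\beta$ is absent here and below.

Let $a$ and $b$ be the infimum and the supremum of $G[X_n,\cdot\,]$,
and let $\nu>0$. By almost periodicity, there is a length $\ell=\ell(\nu)$ such
that each of the closed sets
\[
E_-=\{p:\ G[X_n,p]\le a+\nu\},\qquad E_+=\{p:\ G[X_n,p]\ge b-\nu\}
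\]
meets every closed interval of length $\ell$.
By (\ref{frozen}), Lemma 1 applies for small $\eps$ with
\[
\Lambda_\pm=\{v:\ p_n-KT\eps^{\beta-1}v\in E_\pm\},\qquad
h=\frac{\ell\,\eps^{1-\beta}}{|K|T},\qquad \eta=C(\nu+d_n+\eps^\beta).
\]
Since $Q_n-g[X_n]=I^{1-\beta}(U-Y)(1)$, we conclude that
\be \label{Qest}
\bigl|Q_n-g[X_n]\bigr|\le
C\bigl(\ell^{1-\beta}\eps^{(1-\beta)^2}+\nu+d_n+\eps^\beta\bigr),
\ee
with $C$ independent of $\eps$ and $\nu$. Letting first $\eps\to0$ and then
$\nu\to0$ completes the induction and proves the convergence.

If $G$ is periodic in $p$, we take $\nu=0$ and let $\ell$ be the period.
Then (\ref{Qest}) gives $d_n=O(\eps^\gamma)$ by induction,
and (\ref{rate}) follows. $\ \ \Box$

\vskip 3mm
The state $(X_1,p_1)$ is arbitrary, and the next state determines $g[X_1]$.
Theorem 1 and Lemma 3 therefore give two criteria for this class of forces.
The rule that evaluates the force before the kick gives the correct limit
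for all initial data if and only if $G$ does not depend on $p$.
The limit is the same for all pulse shapes if and only if, for every $X$,
the function $G[X,\cdot\,]$ is constant or has zero in the closure of its range.

As an example, let $1<\alpha<2$, so that $X=x$ and $p=dx/dt$.
For $G=\sin x+\rho\sin p$ with $\rho\ge0$, rectangular pulses give
\[
g[x]={\rm sgn}(\sin x)\,\bigl(|\sin x|-\rho\bigr)_+ .
\]
This is a fractional standard map with a dead zone.
For $G=(1+\rho\cos p)\sin x$ with $0<\rho<1$, we get
$g[x]=J(1-\rho,1+\rho)\sin x$. This is the usual fractional standard map, with
$K$ multiplied by a factor that can take any value in $[1-\rho,1+\rho)$,
depending on the pulse shape.

The map of Ref.~\cite{T1} is (\ref{map}) with $G[x_k]$ in place of $g[X_k]$.
We now determine when it is the short-pulse limit.
No periodicity is needed for this.

\head{Theorem 2.}
{\it Let $G=G[x]$ be any Lipschitz function of the coordinate, let $\alpha>0$ be
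noninteger, and let $\varphi$ be any pulse shape.

(a) If $\alpha>1$, the values $x^{(j)}(nT)$ converge to the orbit of the map of
Ref.~\cite{T1}, with error $O(\eps^{\min(1,\alpha-1)})$ for every fixed $n$.

(b) If $\alpha<1$, they converge to this orbit for all $x_0$ if and only if $G$
is constant.

(c) If $\alpha<1$ and there are $z_1<x_0<z_2$ with $KG[z_1]\le0\le KG[z_2]$, then
$x(nT)=x_0+O(\eps^{1-\alpha})$ for every fixed $n$.}

\head{Proof.}
(a) Here $m\ge2$ and $G$ does not depend on $p$, so Theorem 1 applies with $g=G$.
Equations (\ref{split}) and (\ref{Hest}) with $j=0$ give
$Q_n=G[x_n]+O(d_n+\eps^{\alpha-1})$. The error bound follows by induction.

(b) Here $\beta=\alpha$. For constant $G$ the convergence follows from Theorem 1.
For the converse, put $F=-KTG$. During the first pulse, $y(s)=x(T+\eps s)$ solves
\be \label{y}
y=x_0+\eps^{\beta-1}I^\beta\bigl(\varphi F(y)\bigr).
\ee
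Solutions $y,\tilde y$ with $x_0<\tilde x_0$ satisfy $y<\tilde y$.
Indeed, at a first point of equality the function
$u=y-\tilde y+\tilde x_0-x_0$ would have a positive maximum over the past and
$\D u=0$, contrary to (\ref{max}).
The zeros of $F$ are constant solutions, so $F(y(s))$ has the sign of $F(x_0)$
for all $s$. Consequently,
\[
x(2T)-x_0=\frac{T^{\alpha-1}}{\Gamma(\alpha)}\bigl(1+O(\eps)\bigr)\,\Phi_\eps(x_0),
\]
where
\[
\Phi_\eps(x_0)=\int_0^1\varphi F(y)\,ds=\eps^{1-\beta}I^{1-\beta}(y-x_0)(1).
\]
Convergence to the map at $n=2$ thus means that $\Phi_\eps(x_0)\to F(x_0)$.
Assume this for all $x_0$. From $y<\tilde y$ we get
\[
\Phi_\eps(\tilde x_0)-\Phi_\eps(x_0)\ge
-\frac{\eps^{1-\beta}(\tilde x_0-x_0)}{\Gamma(2-\beta)} ,
\]
so $F$ is nondecreasing. Let $F(x_0)>0$. Then $y\ge x_0$, and (\ref{y}) gives
$y\ge x_0+\eps^{\beta-1}F(x_0)I^\beta\varphi$. Hence $y(s)\to+\infty$ at every $s>0$
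with $\varphi(s)>0$. Fatou's lemma yields
$F(x_0)=\lim\Phi_\eps(x_0)\ge\sup F$. In the same way, $F(x_0)<0$ implies
$F(x_0)=\inf F$. The continuous function $F$ takes at most three values,
so it is constant.

(c) If $x(t)$ reached $z_2$ for the first time at $t$, then (\ref{inv}) and
(\ref{max}), applied to $x-x_0$, would give $-K\Pi_\eps(t-0)G[z_2]>0$.
This is impossible, and $z_1$ is excluded in the same way.
So $x$, $q_n$ and $H_0$ are bounded uniformly in $\eps$.
Equation (\ref{split}) now shows that $I^\beta q_n=O(\eps^{1-\beta})$, and
(\ref{inv}) gives $Q_n=O(\eps^{1-\beta})$.
The assertion follows from (\ref{hist}) at $s=0$. $\ \ \Box$

\vskip 3mm
Part (c) applies to $G=\sin x$ for all $K$ and $x_0$. Its proof uses only the
values of $G$ on $[z_1,z_2]$. It therefore also applies to the logistic force
$G=x-rx(1-x)$ with $r>1$, $K>0$ and $x_0>0$.
In both cases, short pulses of order $\alpha<1$ have no effect in the limit.

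This does not contradict the derivation with a delay \cite{E1}.
If the force is $G[x(t-t_d)]$ with $\eps\le t_d\le T/4$, then it is sampled before
the current pulse begins. The argument for (\ref{Hest}) gives
$Q_n=G[x_n]+O(d_n+t_d)$, and the map of Ref.~\cite{T1} is recovered as
$t_d\to0$. Theorem 2 thus shows that for $\alpha<1$ and nonconstant $G$
the limits of zero width and zero delay do not commute.

\section{Exact order of the error}

The exponent $(1-\beta)^2$ in (\ref{rate}) already appears at the first pulse.
Below, $\zeta$ is the Riemann zeta function, which is negative on $(0,1)$.

\head{Theorem 3.}
{\it Let $0<\alpha=\beta<1$ and let the pulses be rectangular. Suppose that $G$ has
period $\ell$ and that its minimum $a>0$ is attained at exactly one point per
period. Then, for every $x_0$, as $\eps\to0$,
\be \label{zeta}
Q_1-a\ \sim\ \frac{-\zeta(\beta)}{(1-\beta+\beta^2)\,\Gamma(1-\beta)}
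\Bigl(\frac{a}{\Gamma(\beta)}\Bigr)^{\beta}
\Bigl(\frac{\ell}{|K|T}\Bigr)^{1-\beta}\eps^{(1-\beta)^2}.
\ee}

\head{Proof.}
Let $G[x_*]=a$, and put
\[
F(v)=G[x_*-{\rm sgn}(K)\,\ell v],\qquad
y_0={\rm sgn}(K)\,\frac{x_*-x_0}{\ell},\qquad h=\frac{\ell\,\eps^{1-\beta}}{|K|T}.
\]
The function $F$ has period one, and it equals its minimum $a$ exactly at the
integers. Let $y$ solve $y=y_0+I^\beta F(y)$ on $[0,\infty)$.
It does not depend on $\eps$, and $\D y=F(y)$.
Rescaling (\ref{split}) with $n=1$, we find
\be \label{resc}
Q_1=I^{1-\beta}U(1),\qquad U(s)=h\bigl(y(h^{-1/\beta}s)-y_0\bigr).
\ee
We write $\{\rho\}$ for the fractional part of $\rho$ and use the classical
formula (\cite{Titch}, Section 2.1)
\be \label{Z}
Z:=c_\beta\int_0^\infty\frac{\{\rho\}}{\rho^{1+\beta}}\,d\rho
=\frac{-\zeta(\beta)}{\Gamma(1-\beta)} .
\ee
Put $A=(a/\Gamma(\beta))^\beta$. For $\mu\ge0$, define
\[
\theta(t)=\frac{a\,t^\beta}{\Gamma(1+\beta)}
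+\mu A\,\frac{\Gamma(1-\beta+\beta^2)}{\Gamma(1+\beta^2)}\,t^{\beta^2}.
\]
We shall prove that
\be \label{two}
y\le\theta+{\rm const}\ \ \mbox{if}\ \mu>Z,\qquad
y\ge\theta-{\rm const}\ \ \mbox{if}\ \mu<Z .
\ee

As $t\to\infty$, we have $\theta'(t)\to0$, $t\theta'(t)\to\infty$ and
\be \label{Dtheta}
\D\theta(t)=a+\mu At^{\beta^2-\beta}=a+\bigl(\mu+o(1)\bigr)\theta'(t)^\beta .
\ee
For $\rho>0$, put $\xi_t(\rho)=\theta(t)-\theta(t-\rho/\theta'(t))$. Then
\be \label{xi}
\lim_{t\to\infty}\xi_t(\rho)=\rho,\qquad 0\le\xi_t(\rho)\le\rho/\beta^2 .
\ee
The upper bound holds because concavity on $[0,\infty)$ gives
$\theta(t)-\theta(t-r)\le r\theta(t)/t$ for all $r>0$, and
$\theta(t)\le t\theta'(t)/\beta^2$.

Let $\mu>Z$ and let $t_0$ be large. Choose an integer $N$ such that $y<N$ on
$[0,t_0]$. The staircase $\psi=N+\lceil\theta\rceil$ is nondecreasing and
left-continuous. If $y\ge\psi$ somewhere, then there is a first such time
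$t>t_0$, and $y(t)=\psi(t)$ is an integer. For all $r>0$,
\[
y(t)-y(t-r)\ge\psi(t)-\psi(t-r)\ge\lfloor\theta(t)-\theta(t-r)\rfloor .
\]
We insert this into (\ref{March}) and substitute $r=\rho/\theta'(t)$.
By (\ref{Z}), (\ref{Dtheta}), (\ref{xi}) and dominated convergence,
\[
a=\D y(t)\ge\D\theta(t)-\theta'(t)^\beta c_\beta\int_0^\infty
\frac{\{\xi_t(\rho)\}}{\rho^{1+\beta}}\,d\rho
=a+\bigl(\mu-Z+o(1)\bigr)\theta'(t)^\beta .
\]
This is impossible if $t_0$ is large. The first inequality in (\ref{two}) follows.

Let $\mu<Z$. For $0<\tau<1/3$, define a continuous function $S$ on $[0,1]$ as
follows: $S(v)=v$ on $[0,\tau]$ and on $[1-\tau,1]$, $S=1-\tau$ on
$[2\tau,1-\tau]$, and $S$ is linear on $[\tau,2\tau]$. Extend it to $\mathbb{R}$ by
$S(v+1)=S(v)+1$. Then $S(v)$ is an integer only if $v$ is an integer.
The function $\chi(v)=S(v)-v$ is periodic and Lipschitz, so $\D\chi$ is periodic
and continuous. Moreover, $0\le\chi(-\rho)\le\{\rho\}$, and
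$\chi(-\rho)\to\{\rho\}$ as $\tau\to0$. Hence $\D\chi(0)\to-Z$, and we can fix
$\tau$ such that $\mu+\D\chi(0)<0$.

Now put $\psi(t)=S(\theta(t))-N$ with an integer $N$. The same substitution gives
\be \label{Dpsi}
\D\psi(t)=a+\bigl(\mu+(\D\chi)(\theta(t))+o(1)\bigr)\theta'(t)^\beta .
\ee
Indeed, replacing $\xi_t(\rho)$ by $\rho$ changes the bracket by at most
\[
C\int_0^\infty\min\bigl(1,|\xi_t(\rho)-\rho|\bigr)\rho^{-1-\beta}d\rho,
\]
which tends to zero by (\ref{xi}).
If $\theta(t)$ lies in a small fixed neighborhood of the integers and $t$ is
large, the bracket in (\ref{Dpsi}) is negative.
Outside this neighborhood, $F(\psi)-a$ is bounded below by a positive constant,
while $\D\psi\to a$. In both cases $\D\psi(t)<F(\psi(t))$ for $t\ge t_0$, with $t_0$
independent of $N$. Choose $N$ such that $\psi<y$ on $[0,t_0]$.
At a first time with $\psi(t)=y(t)$ we would have
\[
F(y(t))=\D y(t)\le\D\psi(t)<F(\psi(t)),
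\]
a contradiction. This proves the second inequality in (\ref{two}).

By (\ref{resc}) and (\ref{two}), the expression
\[
a+\frac{\mu A\,h^{1-\beta}}{1-\beta+\beta^2}+O(h)
\]
is an upper bound for $Q_1$ when $\mu>Z$ and a lower bound when $\mu<Z$.
Since $\mu$ can be arbitrarily close to $Z$, we obtain (\ref{zeta}).
$\ \ \Box$

\vskip 3mm
It follows that the exponent $\gamma$ in Theorem 1 is optimal for every
noninteger $\alpha$. By (\ref{hist}),
\[
x^{(j)}(2T)-x^{(j)}_2=-\frac{KT^{\alpha-j}}{\Gamma(\alpha-j)}
\bigl(Q_1-g[X_1]\bigr)+O(\eps).
\]
For any $m$, a force that depends only on $p$ gives a closed equation of order
$\beta$ for $p$. Theorem 3 then produces an error of exact order
$\eps^{(1-\beta)^2}$. For $m\ge2$ and $G=x^{(m-2)}$, equation (\ref{split}) gives
\[
Q_1=x_1^{(m-2)}\Bigl(1-KT\eps^\beta\int_0^1\varphi\,I^{1+\beta}\varphi\,ds\Bigr)
+O(\eps+\eps^{2\beta}),
\]
and the error has exact order $\eps^\beta$ whenever $x_1^{(m-2)}\ne0$.

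\section{Conclusion}

We have derived a universal map with memory as the limit of Caputo equations
with pulses of finite width, for every noninteger order and with no convention
about the value of the force at a kick.
The force may depend on all phase variables, almost periodically on the highest
one. This variable enters the limit only through the infimum and the supremum
of the force, which serve as the thresholds of a fractional dry friction law.
For periodic forces the rate of convergence is optimal.

For forces $G[x]$, the results justify the map of Ref.~\cite{T1} when $\alpha>1$.
When $\alpha<1$ and the force is not constant, that map is not the short-pulse
limit, although it does describe a force delayed by at least the pulse width.
Our estimates concern a fixed number of kicks. We have not studied uniformity
in time or the attractors of the maps (\ref{map}).

\end{document}
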